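# Two Passes Suffice for Weighted $k$-Connected Spanning Subgraphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the minimum-weight $k$-edge-connected spanning subgraph problem ($k$-ECSS) in edge arrival streams. For every $k$, we give a $(2+\epsilon)$-approximation that makes **two passes** and stores $\tilde O(kn)$ edges. Up to $\epsilon$, this is the classical offline ratio of Khuller and Vishkin. The previous multi-pass algorithm, due to Jin, Kapralov, Mahabadi and Vakilian, makes $k$ passes and has ratio $O(\log k)$. Our space is within polylogarithmic factors of the output size. Our number of passes is optimal for $2\le k\le n^{o(1)}$, since no one-pass algorithm achieves a constant ratio in this space.

The method extends to vertex connectivity. For every $k$, we obtain a two-pass constant-factor approximation for the minimum-weight $k$-vertex-connected spanning subgraph that stores $\tilde O(k^2n)$ edges. A constant ratio with constantly many passes and near-linear space was previously known only for $k\le 3$.

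Both results follow from one coreset theorem. It uses a crude feasible solution and one more pass to preserve the bidirected rooted relaxation almost exactly.

## 1 Introduction

An instance of weighted *$k$-ECSS* is a $k$-edge-connected graph $G=(V,E)$ on $n$ vertices with weights $w\colon E\to\{0,1,\dots,W\}$. The task is to find a lightest $F\subseteq E$ such that $(V,F)$ is $k$-edge-connected. The same task for vertex connectivity is called *$k$-VCSS*. These are the basic models of a network that must survive $k-1$ failures, and they contain connectivity augmentation as the case where the existing edges have weight zero. Khuller and Vishkin [KV94] gave a $2$-approximation for $k$-ECSS, which has been the offline benchmark for three decades.

Jin, Kapralov, Mahabadi and Vakilian [JKMV24] initiated the study of these problems in streams. They showed that one pass gives a $(2+\epsilon)$-approximation for raising the edge connectivity of a *known* graph by *one*. If the graph is itself part of the stream, they showed that any constant ratio requires $n^{1+\Omega(1)}$ bits. For $k$-ECSS they therefore raise the connectivity one unit per pass, at the price of $k$ passes and ratio $O(\log k)$.

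This leaves a natural question: how many passes are needed to recover the offline guarantee? We show that the answer is two, whatever the value of $k$.

### 1.1 Our Computational Model

The edges arrive in an arbitrary order, each with an identifier and a weight, and there are no deletions. For edge connectivity we allow parallel edges, and each edge may be bought once. For vertex connectivity the graph is simple.

Let $m=|E|$ and $\ell=\log_2(4m)$. Since $m\ge nk/2$, both $\log n$ and $\log k$ are $O(\ell)$. In simple graphs $\ell=O(\log n)$. We measure space by the number of stored edges, and $\tilde O$ hides factors polynomial in $\ell$, $\log W$ and $1/\epsilon$. We write $\mathrm{OPT}$ for the optimal weight.

Our algorithms have two implementations. If the offline steps use exhaustive search, as several algorithms in [JKMV24] do, then the algorithms are deterministic and their working memory is proportional to the stored edges. Alternatively, they run in expected polynomial time, with polynomial working memory for the offline steps. In both cases the ratio and the bound on stored edges hold on every execution.

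### 1.2 Our Results

**Theorem 1.1.** *For every $k\ge1$ and $\epsilon\in(0,1/2]$, weighted $k$-ECSS has a two-pass $(2+\epsilon)$-approximation that stores $O(kn\,(\epsilon^{-4}\ell^{13}+\log W))$ edges.*

**Theorem 1.2.** *For every $k\ge1$ and $\epsilon\in(0,1/2]$, weighted $k$-VCSS has a two-pass $(46+\epsilon)$-approximation that stores $O(k^2n\,\epsilon^{-4}\ell^{13}+kn\log n\log W)$ edges.*

The constant $46$ is twice the LP-relative offline ratio of Belgi and Nutov [BN26], and any improvement of that ratio carries over. We have not optimized the logarithmic factors.

| Problem | Passes | Approx. | Space | Source |
|---|---|---|---|---|
| $k$-ECSS | $k$ | $O(\log k)$ | $\tilde O(kn)$ | [JKMV24] |
| $k$-ECSS | $1$ | $O(\log n)$ | $\tilde O(kn)$ | [CJMV25] |
| $k$-ECSS, $k\ge2$ | $1$ | any constant | $n^{1+\Omega(1)}$ bits needed | [JKMV24] |
| **$k$-ECSS** | **2** | $2+\epsilon$ | $\tilde O(kn)$ | Theorem 1.1 |
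| $k$-VCSS, $k\le3$ | $k$ | $O(1)$ | $\tilde O(n)$ | [CJMV25] |
| **$k$-VCSS** | **2** | $46+\epsilon$ | $\tilde O(k^2n)$ | Theorem 1.2 |

Theorem 1.1 is new even for $k=2$, where a spanning tree followed by one augmentation pass gives $3+\epsilon$.

**Scope.** The theorems cannot extend to general survivable network design. That problem contains shortest paths, for which any constant ratio requires $\Omega(\log n/\log\log n)$ semi-streaming passes [AHS25]. We leave open whether two passes can beat the ratio $2$, and whether $k^2$ can be replaced by $k$ in Theorem 1.2.

### 1.3 Our Techniques

Following [KV94], we replace each edge by two opposite arcs and ask for $k$ disjoint paths from a root to every vertex. This loses a factor of $2$. We solve the directed problem almost exactly, for all $k$ units of connectivity at once.

**A dual view.** Consider an optimal dual solution for the stored graph. A missing arc matters only if its dual load exceeds its weight. The first pass stores a fault-tolerant spanner, as in [JKMV24, CJMV25]. This bounds the load of every missing arc by $O(\log n)$ times its weight. It also gives an $O(\log n)$-approximate solution $B$.

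**Local selection.** On a cycle, [JKMV24] keep two extreme incoming arcs per vertex. In our second pass, $B$ plays the role of the cycle. A vertex discards an incoming arc if $B$ has cheap disjoint paths from its tail to the tails of arcs already kept. Such an arc is nearly satisfied by the dual.

Unlike on a cycle, many arcs may fail this test. The vertex then stops, keeps $\tilde O(k)$ arcs whose tails are expensive to connect to one another, and ignores all later arcs of that weight class.

**Global charging.** The ignored arcs may violate the dual, and the main work is to bound the total violation. A violation at $v$ gives a thick chain of dual cuts around most of the tails kept by $v$. Only $O(k)$ cheap disjoint paths can cross such a chain. Since $B$ is $k$-connected, it must spend a large weight on these tails, and little of that weight can be shared between chains. Violations are therefore rare relative to $w(B)$.

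### 1.4 Related Work

**Streaming network design.** Chekuri, Jain, Mahabadi and Vakilian [CJMV25] improved the one-pass tradeoffs of [JKMV24] and extended them to vertex connectivity. Alipour [Ali26] estimates the Held–Karp bound in polylogarithmically many passes. Assadi, Hoppenworth and Sundaresan [AHS25] use a spanner to bound dual violations for shortest paths, much as we do in Lemma 2.7.

**Offline algorithms.** Jain [Jai01] extended the ratio $2$ to survivable network design. Hommelsheim and Kollenberg [HK26] recently beat $2$ for $2$-ECSS with costs of bounded aspect ratio. Belgi and Nutov [BN26] gave a constant ratio for $k$-VCSS for all $n$ and $k$.

**Borrowed tools.** Our buffers follow the merge-and-reduce scheme [BS80], and their sampling step is in the spirit of Clarkson [Cla95]. Lemma 2.5 is a form of the spider decomposition of Chuzhoy and Khanna [CK08], and we prove it as Chekuri and Korula [CK09] do.

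### 1.5 Organization

Section 2 proves the coreset theorem for edge and vertex connectivity together. Section 3 derives Theorem 1.1 and the matching lower bound on passes. Section 4 treats $k$-VCSS and augmentation.

## 2 Rooted Connectivity in Two Passes

We treat the *edge case* and the *vertex case* together, and “$k$-connected” refers to the case at hand. Put $\kappa=1$ in the edge case and $\kappa=k$ in the vertex case. Paths are called *disjoint* if they share no edge and, in the vertex case, no vertex is internal to two of them.

For $F\subseteq E$, let $\vec F$ contain two opposite arcs of weight $w(e)$ for each $e\in F$. An arc set is *$r$-feasible* if it contains $k$ arc-disjoint paths from $r$ to each other vertex. In the vertex case these paths must also be internally vertex-disjoint. Let $\mathrm{opt}_r(F)$ be the least weight of an $r$-feasible subset of $\vec F$. If $F$ is $k$-connected then $\vec F$ is $r$-feasible, so

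$$\mathrm{opt}_r(E)\le 2\,\mathrm{OPT}.\tag{1}$$

**Theorem 2.1.** *Let $H_1$ be the edge set computed in one pass by Lemma 2.6. Let $B\subseteq H_1$ be any $k$-connected spanning subgraph, and let $\eta\in(0,1)$. One more pass, storing $O(\kappa kn\,\eta^{-4}\ell^9)$ further edges, computes a set $H\supseteq H_1$ such that for every $r\in V$,*
$$\mathrm{opt}_r(H)\le \mathrm{opt}_r(E)+8\eta\, w(B).$$

### 2.1 Preliminaries

**Cuts and duality.** Fix a root $r$. A *cut* $X$ is a partition of $V$ into $\mathrm{In}(X)$, $\Gamma(X)$ and $\mathrm{Out}(X)$, with $\mathrm{In}(X)\neq\emptyset$ and $r\in\mathrm{Out}(X)$. In the edge case we require $\Gamma(X)=\emptyset$. An arc *enters* $X$ if it goes from $\mathrm{Out}(X)$ to $\mathrm{In}(X)$. Put $f(X)=k-|\Gamma(X)|$. By Menger's theorem, an arc set is $r$-feasible exactly when at least $f(X)$ of its arcs enter each cut $X$.

**Lemma 2.2** ([FT89]; see [Fra09] for both cases). *For $k$-connected $F$, the linear program*
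$$\min\Big\{\sum_a w(a)x_a:\ x\in[0,1]^{\vec F},\ \sum_{a\text{ enters }X}x_a\ge f(X)\text{ for all cuts }X\Big\}$$
*has an integral optimum, which can be found in polynomial time.*

For nonnegative numbers $y_X$, the *load* of an arc $a\in\vec E$ is $y(a)=\sum_{X:\,a\text{ enters }X}y_X$. LP duality gives

$$\mathrm{opt}_r(F)=\max_{y\ge0}\Phi_F(y),\qquad \Phi_F(y)=\sum_X f(X)y_X-\sum_{a\in\vec F}(y(a)-w(a))^+.\tag{2}$$

An arc is *overloaded* if it belongs to $\vec F$ and $y(a)>w(a)$. The *blockers* of $X$ are the vertices of $\Gamma(X)$ and the overloaded arcs entering $X$. Write $X\preceq X'$ if $\mathrm{In}(X)\subseteq\mathrm{In}(X')$ and $\mathrm{Out}(X)\supseteq\mathrm{Out}(X')$.

**Lemma 2.3.** *Some maximizer $y$ of $\Phi_F$ has the following properties.*

1. *Any two cuts in its support whose $\mathrm{In}$-sets intersect are comparable.*
2. *Every cut in its support has at most $k-1$ blockers.*

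*Proof.* Among the maximizers, minimize $\sum_X y_X$. Subject to that, maximize $\sum_X y_X\psi(X)^2$, where $\psi(X)=|\mathrm{In}(X)|+n-|\mathrm{Out}(X)|$. The choice exists by compactness.

If a support cut $X$ has at least $k$ blockers, then at least $f(X)$ overloaded arcs enter it. Decreasing $y_X$ slightly does not decrease $\Phi_F$, contradicting minimality.

Suppose $X,X'$ violate the first property. Their meet intersects the $\mathrm{In}$-sets and unites the $\mathrm{Out}$-sets, and their join does the reverse. Both are cuts. The functions $f$ and $\psi$ are modular, and no arc enters the meet and join more often than it enters $X$ and $X'$. Move a small equal mass from $X,X'$ to their meet and join. This does not decrease $\Phi_F$, preserves $\sum y_X$, and strictly increases the last objective, a contradiction. ∎

We call such a $y$ a *canonical dual* for $F$.

**Depths.** The support cuts with $v\in\mathrm{In}(X)$ form a chain. Let $Y_v$ be their total mass. Lay them along $[0,Y_v)$ from largest to smallest, giving each cut $X$ a half-open interval of length $y_X$. Let $X_v(z)$ be the cut at *depth* $z$. As $z$ grows, $\mathrm{In}(X_v(z))$ shrinks and $\mathrm{Out}(X_v(z))$ grows. We use two facts.

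- **(D1)** An arc $a=(u,v)$ enters $X_v(z)$ if and only if $z\ge Y_v-y(a)$.
- **(D2)** If $t\in\mathrm{In}(X_v(z))$, then $Y_t>z$ and $X_t(z')=X_v(z')$ for all $z'\le z$.

The second holds because the support cuts $X\succeq X_v(z)$ form an initial segment of both chains.

**Lemma 2.4.** *Let $y$ be a canonical dual for $F$, and let $D\subseteq[0,Y_v)$ be an interval. Consider disjoint paths in $F$, each oriented so that it starts in $\mathrm{Out}(X_v(z))$ and ends in $\mathrm{In}(X_v(z))$ for all $z\in D$. Each blocker of such a cut lies on at most one path. If for every $z\in D$ at least $p$ of the paths contain no blocker of $X_v(z)$, then the paths have total weight at least $p|D|$.*

*Proof.* A vertex of $\Gamma(X_v(z))$ can only be internal to a path, so the first claim follows from disjointness. A path without blockers contains an arc that enters $X_v(z)$ and is not overloaded. Such an arc $a$ does so for a set of depths of measure at most $y(a)\le w(a)$. Integrate over $D$. ∎

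**Trees on a terminal set.** Terminals are *$k$-element-connected* if every two are joined by $k$ paths that share no edge and no non-terminal. Hind and Oellermann [HO96] proved that, for any edge between two non-terminals, either deleting or contracting it preserves this property.

**Lemma 2.5.** *Let $B$ be $k$-connected, and let $T\subseteq V$ be a set of at least two terminals. There is a family of edge-disjoint trees in $B$ such that each tree contains at least two terminals and each terminal lies in at least $k$ trees. Moreover, terminal-to-terminal paths taken from different trees are disjoint.*

*Proof.* In the vertex case, subdivide every edge between two terminals. In the edge case, form an auxiliary graph with terminal set $T$ whose non-terminals are the edges of $B$. Join each edge to its terminal ends, and join two edges if they share a non-terminal end. In both cases $T$ is independent and $k$-element-connected.

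Apply the theorem of [HO96] until the non-terminals are independent too. Each terminal now has at least $k$ distinct neighbors that are adjacent to another terminal. Undo the contractions in each non-terminal that has at least two neighbors.

In the edge case this gives edge-disjoint connected subgraphs of $B$, each containing the neighboring terminals, and we take a spanning tree of each. In the vertex case it gives disjoint connected sets of non-terminals. We take a spanning tree of each, attach the neighboring terminals as leaves, and undo the subdivisions. ∎

### 2.2 The First Pass

The next lemma is essentially known. The edge case is the layering of [JKMV24], and the vertex case follows [BP19, DR20]. Put $g=2\lceil\log_2 n\rceil$ and $h=2g$.

**Lemma 2.6.** *One pass computes $H_1\subseteq E$ such that the ends of every $e\notin H_1$ are joined in $H_1$ by $2k$ disjoint paths, each of weight at most $h\,w(e)$. The pass stores $O(kn\log(W+2))$ edges in the edge case and $O(kn\log n\log(W+2))$ edges in the vertex case.*

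*Proof.* Treat weight zero and each weight range $[2^i,2^{i+1})$ separately. Within a range, call a path *short* if it has at most $g$ edges. We use the standard bound that a graph on $n'\le n$ vertices with no cycle of length at most $g+1$ has $O(n')$ edges [ADD+93].

In the edge case, maintain $2k$ layers. Store an arriving edge in the first layer with no short path between its ends, and discard it if no such layer exists. Each layer has $O(n)$ edges.

In the vertex case, when $e$ arrives, greedily find disjoint short paths of stored edges between its ends. Discard $e$ if $2k$ are found. Otherwise store it, and let $S_e$ be the set of internal vertices of the paths found. Then $|S_e|\le2kg$, and $S_e$ meets every short path of earlier stored edges between the ends of $e$.

To count the stored edges, sample each vertex independently with probability $p=1/(4kg)$. Keep $e$ if both its ends are sampled and no vertex of $S_e$ is. This has probability at least $p^2/2$. The kept graph has no cycle of length at most $g+1$, since the last-stored edge of such a cycle would not be kept. It therefore has $O(pn)$ edges in expectation, so $O(n/p)=O(kn\log n)$ edges are stored. ∎

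The graph $H_1$ is $k$-connected: after fewer than $k$ failures, every surviving edge outside $H_1$ has a surviving replacement path.

**Lemma 2.7.** *Let $y$ be a canonical dual for some $F\supseteq H_1$. Then $y(a)\le 2h\,w(a)$ for every arc $a\in\vec E\setminus\vec H_1$. Moreover, $\mathrm{opt}_r(H_1)\le 4h\,\mathrm{OPT}$.*

*Proof.* For $a=(u,v)$, apply Lemma 2.4 to its $2k$ replacement paths and $D=[Y_v-y(a),Y_v)$. At least $k+1$ paths are free of blockers at each depth, so $(k+1)y(a)\le 2kh\,w(a)$.

Now take $F=H_1$ and an optimal $r$-feasible set $A^*\subseteq\vec E$. Feasibility gives $\sum_X f(X)y_X\le\sum_{a\in A^*}y(a)$. In (2), each arc of $A^*\cap\vec H_1$ thus contributes at most $w(a)$, and each other arc of $A^*$ at most $2h\,w(a)$. The claim follows from (1). ∎

### 2.3 Main Step: The Second Pass

Put $b=w(B)$. If $b=0$, take $H=H_1$. If $\eta<1/m$, store the whole graph. We may therefore assume $b>0$ and $\eta\ge1/m$.

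**Weight classes.** Call an edge *tiny* if its weight is at most $\eta b/(4hm)$. The second pass skips tiny edges, edges heavier than $2b$, and edges of $H_1$. The other weights fall into $K=O(\ell/\eta)$ disjoint classes of the form $(\omega/(1+\eta),\omega]$. For each vertex $v$ and class $\omega$ we run a separate *sketch*. An edge $uv$ of class $\omega$ sends the arc $(u,v)$ to sketch $(v,\omega)$ and the arc $(v,u)$ to sketch $(u,\omega)$.

**Parameters.** The set of *scales* is $M=\{1,2,4,\dots,2^{\lceil\log_2k\rceil}\}$ in the edge case and $M=\{k\}$ in the vertex case. Put

$$L=\lceil\log_{4/3}m\rceil+2,\qquad \Lambda=\Big\lceil \frac{256\,hKL|M|\ln(8k)}{\eta^2}\Big\rceil,\qquad Z=9\kappa k\Lambda .$$

For a class $\omega$ and a scale $\mu\in M$, put

$$\delta=\frac{\eta\,\omega}{L|M|},\qquad \tau_\mu=\frac{\mu\delta}{4\kappa},\qquad q_\mu=\Big\lceil\frac{8|M|Z}{\mu}\Big\rceil,\qquad s=4\sum_{\mu\in M}\mu q_\mu .$$

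Note that $2\delta\le\eta\omega$. Also $\tau_\mu\ge\delta/4$, with equality in the vertex case.

**Connection cost.** For a vertex $u$ and a vertex set $Q$, let $c(u,Q)=0$ if $u\in Q$. Otherwise let

$$c(u,Q)=\min\Big\{\sum_{i=1}^{p}w(P_i)+(k-p)\delta\Big\},$$

where the minimum is over $0\le p\le k$ and disjoint paths $P_1,\dots,P_p$ in $B$ from $u$ to vertices of $Q$. Several paths may end at the same vertex. This is a minimum-cost flow problem, and enlarging $Q$ cannot increase its value. For an arc $a$ and an arc set $Q$, we define $c(a,Q)$ by replacing all arcs with their tails.

**Algorithm description.** A sketch has buffers numbered $0,1,2,\dots$, and arriving arcs enter buffer $0$. Whenever buffer $j$ holds at least $s$ arcs, remove $s$ of them and run the following procedure.

> **Reduce.** Order the $s$ arcs uniformly at random. Split the first half into consecutive *blocks*, with $2\mu$ blocks of size $q_\mu$ for each scale $\mu$. The arcs of the second half are *candidates*.
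>
> An arc $a$ of a scale-$\mu$ block $Q$ is *isolated* if $c(a,Q\setminus\{a\})>\tau_\mu$. A candidate $a$ is *close* to that block if $c(a,Q)\le\tau_\mu$. A candidate is *redundant* if, for every $\mu\in M$, it is close to at least $\mu$ blocks of scale $\mu$.
>
> 1. If the blocks of some one scale contain at least $Z$ isolated arcs, the sketch becomes *saturated*. It keeps these $s$ arcs and ignores all other arcs, past and future.
> 2. Otherwise, if at least $s/4$ candidates are redundant, *drop* them and move the remaining arcs to buffer $j+1$.
> 3. Otherwise, try another ordering.

A sketch that never saturates keeps the final contents of its buffers. The set $H$ consists of $H_1$ and the edges underlying all kept arcs. The construction does not depend on the root.

**Lemma 2.8.** *A random ordering ends Reduce with probability at least $1/(16|M|)$.*

*Proof.* Let $p_\mu$ be the probability that the arc in a given position of a scale-$\mu$ block is isolated.

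Suppose that $p_\mu\ge1/(8|M|)$ for some $\mu$. The isolated fraction at scale $\mu$ lies in $[0,1]$ and has mean $p_\mu$. Hence it is at least $1/(16|M|)$ with probability at least $1/(16|M|)$. These blocks contain $2\mu q_\mu\ge16|M|Z$ arcs, so Step 1 then applies.

Now suppose that $p_\mu<1/(8|M|)$ for all $\mu$. If a candidate is not close to a scale-$\mu$ block, its cost to the first $q_\mu-1$ arcs of that block exceeds $\tau_\mu$. By symmetry, the latter event has probability $p_\mu$. By Markov's inequality, the candidate fails to be close to more than $\mu$ of the $2\mu$ blocks with probability at most $2p_\mu$.

Summing over scales, a candidate fails to be redundant with probability at most $1/4$. So with probability at least $1/2$, at least half of the $s/2$ candidates are redundant. ∎

In particular a successful ordering always exists, so Reduce can also be run deterministically by enumeration.

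**Space complexity.** Buffer $j$ receives at most $(3/4)^jm$ arcs in total, so only buffers $j<L$ are used. Each holds fewer than $2s$ arcs at any time. We have $\Lambda=O(\ell^5/\eta^3)$ and $s=O(|M|^2Z)=O(\kappa k\ell^7/\eta^3)$. The $nK$ sketches therefore store $O(nKLs)=O(\kappa kn\,\ell^9/\eta^4)$ arcs.

**What a sketch guarantees.** For the rest of Section 2, fix a root $r$ and a canonical dual $y$ for $H$.

**Lemma 2.9.** *If sketch $(v,\omega)$ never saturates, then every arc $a$ that it drops has $y(a)\le(1+\eta)\omega$.*

*Proof.* We show by downward induction on $j$ that an arc dropped from buffer $j$ has load at most $\omega+(L-j)|M|\delta$. This suffices because $L|M|\delta=\eta\omega$.

Let $a=(u,v)$ be dropped from buffer $j$, and put $\theta=\omega+(L-j-1)|M|\delta\ge\omega$. We may assume $y(a)>\theta$. Let $D=[Y_v-y(a),\,Y_v-\theta)$. We must show that $|D|\le|M|\delta$.

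Consider the blocks of the call that dropped $a$, and a depth $z\in D$. By (D1), $u\in\mathrm{Out}(X_v(z))$, and every block arc entering $X_v(z)$ has load greater than $\theta$. By induction, such an arc is not dropped later. (For $j=L-1$ there are no later buffers.) It is therefore kept and overloaded. So **every block arc entering $X_v(z)$ is a blocker of $X_v(z)$**. No block arc belongs to $\vec B$.

*Edge case.* Let $N(z)\le k-1$ be the number of block arcs entering $X_v(z)$. It is monotone in $z$, so $D$ is partitioned into the intervals
$$D_\mu=\{z\in D:\ \mu/2<N(z)+1\le\mu\},\qquad \mu\in M.$$

Fix a nonempty $D_\mu$. Fewer than $\mu$ block arcs enter the smallest cut $X_v(z)$ with $z\in D_\mu$. Since $a$ is close to at least $\mu$ blocks of scale $\mu$, one of these has all its tails in $\mathrm{In}(X_v(z))$ for every $z\in D_\mu$.

Closeness gives at least $k-\mu/4$ disjoint paths in $B$ from $u$ to these tails, of total weight at most $\mu\delta/4$. At each $z\in D_\mu$, at most $k-1-N(z)<k-\mu/2$ blockers lie on the paths. So more than $\mu/4$ paths are free of blockers, and Lemma 2.4 gives $|D_\mu|\le\delta$. Sum over $\mu$.

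*Vertex case.* Let $X$ be the smallest cut $X_v(z)$ with $z\in D$. The block arcs have distinct tails. Each block arc whose tail is not in $\mathrm{In}(X)$ yields its own blocker of $X$, either the tail or the arc. There are thus at most $k-1$ such arcs, and some block close to $a$ has all its tails in $\mathrm{In}(X)$.

Since $\tau_k=\delta/4<\delta$, closeness gives $k$ disjoint paths from $u$ to these tails, of total weight at most $\delta/4$. At each depth in $D$ one of them is free of blockers. Lemma 2.4 gives $|D|\le\delta/4$. ∎

Call a vertex set $T$ *$\sigma$-scattered* if $c(t,T\setminus\{t\})>\sigma$ for all $t\in T$. Subsets of a $\sigma$-scattered set are $\sigma$-scattered.

**Lemma 2.10.** *Suppose sketch $(v,\omega)$ is saturated and $0\le z<Y_v-\omega$. Then for some $\mu\in M$ there is a $\tau_\mu$-scattered set $T\subseteq\mathrm{In}(X_v(z))$ with $|T|\tau_\mu\ge k\Lambda\delta$. It consists of tails of arcs kept by the sketch.*

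*Proof.* By (D1), a kept arc entering $X_v(z)$ has load greater than $\omega$, so it is a blocker. In the vertex case the kept arcs have distinct tails, and a tail in $\Gamma(X_v(z))$ is also a blocker. Hence all but at most $k-1$ kept arcs have their tails in $\mathrm{In}(X_v(z))$.

At the scale $\mu$ that caused saturation, some block therefore contains at least $(Z-k)/(2\mu)\ge4\kappa k\Lambda/\mu$ isolated arcs with tails in $\mathrm{In}(X_v(z))$. These tails are distinct and $\tau_\mu$-scattered. Multiplying by $\tau_\mu=\mu\delta/(4\kappa)$ gives the bound. ∎

### 2.4 A Packing Lemma

The next lemma shows that scattered sets behind different thick chains of cuts must be paid for by essentially different parts of $B$. Fix a class $\omega$, and with it $\delta$ and $c$.

**Lemma 2.11.** *For $j=1,\dots,J$, let $v_j$ be a vertex, let $0\le z_j<Y_{v_j}-2\delta$, and put $X_j=X_{v_j}(z_j)$. Let $T_j\subseteq\mathrm{In}(X_{v_j}(z_j+2\delta))$ be $\sigma_j$-scattered, where $\sigma_j\ge\delta/4$. Suppose that for all $i\ne j$,*
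$$T_i\subseteq\mathrm{Out}(X_j)\quad\text{or}\quad T_j\subseteq\mathrm{Out}(X_i).\tag{3}$$
*Then*
$$\sum_j|T_j|\sigma_j\le 8k\delta J+8b\ln(8k).$$

*Proof.* By (3), the *groups* $T_j$ are pairwise disjoint. Let $T$ be their union, and let $S=\sum_j|T_j|\sigma_j$. If $|T|\le1$, the claim holds because $c\le k\delta$. So assume $|T|\ge2$.

*Few cheap paths cross a chain.* A *$j$-crossing path* is a path in $B$ of weight at most $\delta$ from $\mathrm{Out}(X_j)$ to $T_j$. If $p$ such paths are disjoint, then Lemma 2.4 on $[z_j,z_j+2\delta]$ gives $2\delta(p-k+1)\le p\delta$. Hence

$$\text{every family of disjoint $j$-crossing paths has size at most }2k.\tag{4}$$

*Incidences.* Apply Lemma 2.5 to $B$ and $T$. For each $t\in T$ choose exactly $k$ trees $C$ containing it, and call the pairs $(t,C)$ *incidences*. Let $d(t,C)$ be the distance in $C$ from $t$ to the nearest other vertex of its group, or $\infty$ if there is none. Paths from different trees are disjoint, so for $t\in T_j$,
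$$\sum_{C}\min\{\delta,d(t,C)\}\ \ge\ c(t,T_j\setminus\{t\})\ >\ \sigma_j .$$
Let $\nu(\rho)$ be the number of incidences with $d(t,C)>\rho$. Summing over $t$ gives

$$S\le\int_0^\delta\nu(\rho)\,d\rho.\tag{5}$$

We claim that for $0<\rho\le\delta$,

$$\nu(\rho)\le4kJ+4b/\rho.\tag{6}$$

Divide the incidences counted by $\nu(\rho)$ into three cases.

- **Case 1: $t\in T_j$, and some terminal in $\mathrm{Out}(X_j)$ is within distance $\rho/2$ of $t$ in $C$.** The path between them is $j$-crossing. For fixed $j$ these paths are disjoint. For different trees this follows from Lemma 2.5. Within one tree, a common vertex would put two members of $T_j$ at distance at most $\rho$. By (4), this case has at most $2kJ$ incidences.

Any two remaining incidences $(t,C)$ and $(t',C)$ have distance greater than $\rho/2$ in $C$. Within one group this follows from $d(t,C)>\rho$. For different groups, a distance of at most $\rho/2$ would put one of them in Case 1, by (3).

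- **Case 2: not Case 1, and $w(C)>\rho/2$.** If $C$ has $p\ge2$ such incidences, a closed walk around $C$ shows that $2w(C)\ge p\rho/2$. So $p\le4w(C)/\rho$, and this also holds for $p=1$. The trees are edge-disjoint, so this case has at most $4b/\rho$ incidences.

- **Case 3: not Case 1, and $w(C)\le\rho/2$.** The tree $C$ has at most one such incidence $(t,C)$. It contains another terminal $t'$, which lies in a different group because $d(t,C)>\rho$. By (3), the path between $t$ and $t'$ is $j$-crossing for one of their two groups. These paths come from different trees, so by (4) this case has at most $2kJ$ incidences.

This proves (6). Finally, split the integral in (5) at $\delta/(8k)$. The lower part is at most $k|T|\cdot\delta/(8k)\le S/2$, since every $\sigma_j\ge\delta/4$. By (6), the upper part is at most $4k\delta J+4b\ln(8k)$. Rearranging proves the lemma. ∎

### 2.5 Approximation Factor

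Let $A^*\subseteq\vec E$ be an optimal $r$-feasible set. Since $\vec B$ is $r$-feasible, $w(A^*)\le2b$. So every arc of $A^*\setminus\vec H$ is tiny or was sent to a sketch.

**Responsible arcs.** For each support cut $X$, choose a set $R(X)$ of exactly $f(X)$ arcs of $A^*$ entering $X$. In the vertex case, if $|\mathrm{In}(X)|\ge k$, choose them with distinct heads. This is possible. Otherwise the arcs of $A^*$ entering $X$ have fewer than $f(X)\le k$ heads. Moving these heads to $\Gamma(X)$ would give a cut with positive requirement that no arc of $A^*$ enters.

A pair $(a,z)$ is *critical for class $\omega$* if $a=(u,v)\in A^*\setminus\vec H$ has class $\omega$ and
$$a\in R(X_v(z)),\qquad 0\le z<Y_v-(1+\eta)\omega.$$
Let $\Delta_\omega$ be the sum, over all arcs $a$, of the measure of the depths $z$ for which $(a,z)$ is critical for $\omega$.

**Lemma 2.12.** *For every class $\omega$, we have $\Delta_\omega\le\eta b/K$.*

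*Proof.* Consider a critical pair $(a,z)$ with head $v$. By (D1) and Lemma 2.7,

$$(1+\eta)\omega<Y_v-z\le y(a)\le2h\omega.\tag{7}$$

Since $a$ was not kept, Lemma 2.9 shows that sketch $(v,\omega)$ is saturated. Also $z+2\delta<Y_v-\omega$, so Lemma 2.10 applies at depth $z+2\delta$. In the vertex case it gives $|\mathrm{In}(X_v(z))|\ge4k\Lambda\ge k$, so the arcs of $R(X_v(z))$ have distinct heads.

*Step 1: choosing representatives.* Put $\Pi=4h\omega$. By averaging, some residue modulo $\Pi$ is the depth of at least $\Delta_\omega/\Pi$ critical pairs. Let $\mathcal P$ be this finite set of pairs. By (7), pairs in $\mathcal P$ with the same head have the same depth. In the vertex case, each vertex is therefore the head of at most one pair in $\mathcal P$.

Let a pair of $\mathcal P$ with head $v$ and depth $z$ *point to* the following other pairs of $\mathcal P$:

- those with the same depth $z$ and the same cut $X_v(z)$;
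- if $z\ge\Pi/2$, those whose head lies in $\Gamma(X_v(z-\Pi/2))$.

Each rule contributes at most $k-1$ pairs, and the second is vacuous in the edge case. The underlying undirected graph has average degree at most $4k-4$. By Turán's theorem it has an independent set of size $J\ge|\mathcal P|/(4k)$. Thus

$$\Delta_\omega\le16h\omega\,kJ.\tag{8}$$

Let the independent pairs have heads $v_j$, depths $z_j$ and cuts $X_j=X_{v_j}(z_j)$. Lemma 2.10 gives $\sigma_j$-scattered sets $T'_j\subseteq\mathrm{In}(X_{v_j}(z_j+2\delta))$ with $|T'_j|\sigma_j\ge k\Lambda\delta$, where each $\sigma_j$ is some $\tau_\mu$.

*Step 2: separation.* We show that if $i\ne j$ and $z_i\le z_j$, then $T'_i\cap\mathrm{In}(X_j)=\emptyset$. Suppose $t$ lies in this intersection. By (D2), $X_i=X_t(z_i)$ and $X_j=X_t(z_j)$. Independence rules out $z_i=z_j$, so $z_i\le z_j-\Pi$.

Consider the cut
$$X=X_{v_j}(z_j-\Pi/2)=X_t(z_j-\Pi/2).$$
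By (7), $Y_{v_i}\le z_i+2h\omega\le z_j-\Pi/2$, so (D2) gives $v_i\notin\mathrm{In}(X)$. Independence gives $v_i\notin\Gamma(X)$. Hence $v_i\in\mathrm{Out}(X)$.

Now $t$ is the tail of an arc kept by sketch $(v_i,\omega)$. The reverse arc $(v_i,t)$ enters $X$, so by (D1) its load is at least $Y_t-z_j+\Pi/2>2h\omega$. But its edge is outside $H_1$ and has weight at most $\omega$. This contradicts Lemma 2.7.

*Step 3: packing.* Obtain $T_j$ from $T'_j$ by deleting all vertices of $\bigcup_i\Gamma(X_i)$. By Step 2, the sets $T_j$ satisfy (3).

Nothing is deleted in the edge case. In the vertex case, at most $kJ$ vertices are deleted from the pairwise disjoint sets $T'_j$, and each $\sigma_j=\delta/4$. In both cases Lemma 2.11 gives
$$(\Lambda-1)k\delta J\le\sum_j|T_j|\sigma_j\le8k\delta J+8b\ln(8k).$$
Since $\Lambda\ge18$, we get $k\delta J\le16b\ln(8k)/\Lambda$. Substituting this and $\omega/\delta=L|M|/\eta$ into (8),
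$$\Delta_\omega\le\frac{256\,hL|M|\ln(8k)}{\eta\Lambda}\,b\le\frac{\eta b}{K}.\qquad∎$$

*Proof of Theorem 2.1.* The space bound was shown in Section 2.3. For $a\in A^*$, let $y^R(a)=\sum_{X:\,a\in R(X)}y_X$, which is at most $y(a)$. Since $|R(X)|=f(X)$, equation (2) gives
$$\mathrm{opt}_r(H)=\sum_{a\in A^*}y^R(a)-\sum_{a\in\vec H}(y(a)-w(a))^+\le w(A^*\cap\vec H)+\sum_{a\in A^*\setminus\vec H}y^R(a).$$

By Lemma 2.7, the tiny arcs contribute at most $2m\cdot2h\cdot\eta b/(4hm)=\eta b$ to the last sum. For an arc $a$ of class $\omega$, the non-critical depths contribute at most $(1+\eta)\omega\le(1+\eta)^2w(a)$. By Lemma 2.12, all critical pairs together contribute at most $\eta b$.

Using $(1+\eta)^2\le1+3\eta$ and $w(A^*)\le2b$, we conclude that
$$\mathrm{opt}_r(H)\le(1+\eta)^2w(A^*)+2\eta b\le\mathrm{opt}_r(E)+8\eta b.\qquad∎$$

## 3 Minimum-Weight $k$-ECSS in Edge Arrival Streams

### 3.1 The Two-Pass Algorithm

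*Proof of Theorem 1.1.* Fix any root $r$. In the edge case, the edges underlying an $r$-feasible set form a $k$-edge-connected graph, because each edge contributes at most one entering arc to a cut [KV94].

In the first pass, compute $H_1$ and count the edges. Let $B$ underlie an optimal $r$-feasible subset of $\vec H_1$. By Lemma 2.7, $w(B)\le4h\,\mathrm{OPT}$.

In the second pass, apply Theorem 2.1 with $\eta=\epsilon/(32h)$. Output the edges underlying an optimal $r$-feasible subset of $\vec H$. By (1), their weight is at most
$$\mathrm{opt}_r(E)+8\eta\,w(B)\le(2+\epsilon)\,\mathrm{OPT}.$$

The space bound follows from Lemma 2.6, Theorem 2.1 and $h=O(\ell)$. The expected running time is polynomial by Lemmas 2.2 and 2.8. ∎

### 3.2 Lower Bound on the Number of Passes

Every feasible solution has at least $kn/2$ edges, so the number of stored edges is nearly optimal. The need for a second pass follows directly from earlier work.

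**Proposition 3.1** (from [JKMV24]). *For every constant $\alpha\ge1$ there is $\gamma>0$ such that, for every $k\ge2$, any randomized one-pass $\alpha$-approximation for weighted $k$-ECSS on multigraphs uses $\Omega(n^{1+\gamma})$ bits.*

*Proof.* Choose an integer $t\ge1$ with $2t+1>\alpha$. Theorem 3.2 and Remark 3.4 of [JKMV24] concern a stream containing a $(k-1)$-edge-connected multigraph and unit-weight links. They show that estimating the optimal augmentation within a factor below $2t+1$ requires a number of bits proportional to the maximum size of an $n$-vertex graph of girth above $2t+1$. This size is $n^{1+\Omega(1/t)}$ unconditionally.

Give the base edges weight zero and the links weight one. To ensure feasibility, add a spanning tree whose edges have weight $(2t+1)n$. A feasible augmentation instance has optimum below $n$, so an $\alpha$-approximate $k$-ECSS then uses no added edge and solves the augmentation instance within factor $\alpha$. If the augmentation instance is infeasible, every solution uses an added edge, which reveals this. ∎

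## 4 Further Applications

### 4.1 Minimum-Weight $k$-VCSS

For $F\subseteq E$, let $\mathrm{LP}(F)$ be the value of the standard biset relaxation. It minimizes $\sum_e w(e)x_e$ over $x\in[0,1]^F$. For every partition $(S,\Gamma,S')$ of $V$ with $S,S'\ne\emptyset$, it requires the edges between $S$ and $S'$ to have total $x$-value at least $k-|\Gamma|$.

**Theorem 4.1** (Belgi and Nutov [BN26, Theorem 1]). *Given a simple $k$-vertex-connected graph $(V,F)$ with nonnegative weights, one can find in polynomial time a $k$-vertex-connected spanning subgraph of weight at most $\beta\,\mathrm{LP}(F)$, where $\beta=23$.*

Theorem 2.1 holds for all roots at once, so we can reach this relaxation by averaging.

**Lemma 4.2.** *In the vertex case, every $k$-connected $F$ satisfies $\mathrm{LP}(F)\le\frac{n}{n-k}\max_r\mathrm{opt}_r(F)$.*

*Proof.* Let $F_r$ underlie an optimal $r$-feasible subset of $\vec F$, and set
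$$x_e=\min\Big\{1,\ \frac{|\{r:e\in F_r\}|}{n-k}\Big\}.$$
This vector has at most the stated cost.

Consider a partition $(S,\Gamma,S')$ with $|\Gamma|<k$, and choose $n-k$ roots outside $\Gamma$. For each of them, $F_r$ has at least $k-|\Gamma|$ edges between $S$ and $S'$. The vector $x$ dominates the average of the indicator vectors of these $n-k$ sets, so it satisfies the constraint. ∎

*Proof of Theorem 1.2.* If $k>\epsilon n$, store all $O(kn/\epsilon)$ edges and apply Theorem 4.1. Otherwise $n/(n-k)\le1/(1-\epsilon)\le2$.

Compute $H_1$, and apply Theorem 4.1 to it to obtain $B$. Lemmas 2.7 and 4.2 give $w(B)\le8\beta h\,\mathrm{OPT}$. Theorem 2.1 with $\eta=\epsilon/(64\beta h)$ then gives $\mathrm{opt}_r(H)\le(2+\epsilon)\,\mathrm{OPT}$ for every $r$.

Finally, apply Theorem 4.1 to $H$. By Lemma 4.2, the output has weight at most
$$\beta\,\frac{2+\epsilon}{1-\epsilon}\,\mathrm{OPT}=(46+O(\epsilon))\,\mathrm{OPT}.$$
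Rescale $\epsilon$ by a constant. The space bound follows from Lemma 2.6 and Theorem 2.1 with $\kappa=k$. ∎

### 4.2 Connectivity Augmentation in the Fully Streaming Setting

In the fully streaming model of [JKMV24], the edges of the base graph and the weighted links arrive interleaved. Giving the base edges weight zero in Theorems 1.1 and 1.2 yields the following.

**Corollary 4.3.** *In the fully streaming model, two passes give a $(2+\epsilon)$-approximation for augmenting a base graph to $k$-edge-connectivity, storing $\tilde O(kn)$ edges. They also give a $(46+\epsilon)$-approximation for augmenting it to $k$-vertex-connectivity, storing $\tilde O(k^2n)$ edges. The base graph may have any connectivity.*
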